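\documentclass[12pt,twoside]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{mtheorem}[theorem]{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cW}{\mathcal{W}}

\begin{document}

\title[The product theorem for ind fails in metric spaces]
{The product theorem for the small inductive dimension fails in
metric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A space has small inductive dimension $\ind\le n$ if it has a base of
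open sets whose boundaries have $\ind\le n-1$. The product theorem
$\ind(X\times Y)\le\ind X+\ind Y$ is classical for separable metric
spaces, and Filippov showed in 1972 that it fails for compact
Hausdorff spaces. Its analogues for the large inductive and the
covering dimension hold for all metric spaces. We show that the
theorem for $\ind$ does not. Working in ZFC, we construct complete
metric spaces $X$ and $Y$ with $\ind X=\ind Y=1$ and
$\ind(X\times Y)=3$. The dimensions of the factors are the least
possible, and for such factors the value $3$ is the largest possible.
\end{abstract}

\maketitle

\section{Introduction}

The behaviour of dimension under products is one of the oldest themes
of dimension theory. For separable metric spaces the three classical
dimension functions $\ind$, $\Ind$ and $\dim$ agree and are
subadditive on products. Kat\v etov and Morita extended this theory to
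arbitrary metric spaces as far as $\Ind$ and $\dim$ are concerned (see
\cite[Chapter 4]{E}). Much less is known about $\ind$ in this
generality. In this paper we decide whether its product theorem
survives.

Recall that $\ind X=-1$ means $X=\emptyset$, and that $\ind X\le n$ if
every point of $X$ has arbitrarily small open neighbourhoods $U$ with
$\ind\partial U\le n-1$. The {\it product theorem} is the assertion
\begin{equation}\label{prod}
\ind(X\times Y)\le \ind X+\ind Y
\end{equation}
for nonempty $X$ and $Y$. Pasynkov \cite{Pa} and Basmanov \cite{Ba}
proved (\ref{prod}) for factors which satisfy the finite sum theorem
for $\ind$. Some hypothesis is needed, by a result of Filippov
\cite{Fi}:

{\it There are compact Hausdorff spaces $X$ and $Y$ with $\ind X=1$,
$\ind Y=2$ and $\ind(X\times Y)\ge4$.}

Weaker estimates, valid for all regular spaces, are due to Toulmin
\cite{To} and Chatyrko--Kozlov \cite{CK}.

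None of these results decides the metric case. Filippov's product is
not metrizable. The Kat\v etov--Morita theorem does not apply, because
Roy \cite{Ro} found a complete metric space with $\ind=0$ and
$\Ind=1$. Pasynkov's theorem does not apply either, because van Douwen
\cite{vD} and Przymusi\'nski \cite{Pr} showed that the finite sum
theorem for $\ind$ fails in metric spaces. To our knowledge it has
remained open whether (\ref{prod}) holds for all metric spaces. We
prove in ZFC:

{\it There are complete metric spaces $X$ and $Y$ with
$\ind X=\ind Y=1$ and $\ind(X\times Y)=3$.}

The space $Y$ is a planar carpet with a zero-dimensional set attached.
It is arranged so that a zero-dimensional partition between two given
points has to pass through one of countably many marks. The space $X$
is an interval with a nonseparable one-dimensional space attached at
each rational point. Roughly speaking, these attachments prevent a
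one-dimensional partition of $X\times Y$ from leaving the marks as we
move along the interval. The proof makes this precise by a count
modulo $2$.

From now on all spaces are metrizable unless we say otherwise, and all
maps between spaces are continuous. {\it Zero-dimensional} always
means $\ind\le0$, and {\it complete} means completely metrizable. We
put $I=[0,1]$. A {\it section} of a map $\pi:E\to P$ is a map
$\sigma:P\to E$ with $\pi\sigma=\mathrm{id}_P$. Chains have
coefficients in $\Z/2$. Our references are \cite{E} for dimension
theory and \cite{GT} for general topology.

\section{The small inductive dimension of products}

This section collects the elementary facts which we need. The function
$\ind$ is monotone with respect to subspaces. If $T$ is
zero-dimensional, then $\ind(T\times Z)\le\ind Z$ by induction on
$\ind Z$. Hence both factors in a counterexample to (\ref{prod}) have
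dimension at least $1$. Recall also that a space which is a finite
union of complete subspaces is complete, and that every space embeds
in the unit sphere of a Banach space.

It is convenient to describe partitions by functions on an ambient
space.

\begin{lemma}\label{function}
Let $Z\subseteq\Omega$ and $\ind Z\le n$, where $n\ge0$. Let $U$ be an
open neighbourhood in $\Omega$ of a point $a$, where either $a\in Z$
or $a\notin\overline Z$. Then there is $g:\Omega\to\R$ such that
$g(a)>0$, $g<0$ outside $U$, and $\ind(Z\cap g^{-1}(0))\le n-1$.
\end{lemma}

\begin{proof}
If $a\notin\overline Z$, take $g=r-\dist(\cdot,a)$ with $r>0$ small.
Otherwise choose a relatively open $V\subseteq Z$ with $a\in V$ and
$\overline V\subseteq U$ whose boundary in $Z$ has $\ind\le n-1$. Put
\[ g=\dist\bigl(\cdot,(Z\setminus V)\cup(\Omega\setminus U)\bigr)
     -\dist(\cdot,V), \]
where the distance to the empty set is $1$. The zeros of $g$ in $Z$
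are the boundary points of $V$.
\end{proof}

The case $n=0$ shows that a union of two zero-dimensional subspaces
has $\ind\le1$: a point of either one has small neighbourhoods whose
boundaries lie in the other. This gives the following upper bound,
which belongs to the circle of estimates in \cite{To} and \cite{CK}.

\begin{lemma}\label{upper}
If $\ind X\le1$ and $\ind Y\le1$, then $\ind(X\times Y)\le3$.
\end{lemma}

\begin{proof}
Let $U\subseteq X$ and $V\subseteq Y$ be open sets with
zero-dimensional boundaries. The boundary of $U\times V$ lies in
$F=F_1\cup F_2$, where $F_1=\partial U\times Y$ and
$F_2=X\times\partial V$. So it suffices to show $\ind F\le2$. The sets
$F_i$ are closed and have $\ind\le1$, hence we need only consider a
point $a$ of the zero-dimensional set $F_1\cap F_2$.

Choose small open neighbourhoods $W_i$ of $a$ in $F_i$ whose relative
boundaries $\partial_i$ are zero-dimensional and disjoint from each
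other. Then $F\setminus((F_1\setminus W_1)\cup(F_2\setminus W_2))$ is
a small open neighbourhood of $a$ in $F$. Its boundary is covered by
the two zero-dimensional sets $\partial_1\cup\partial_2$ and
$F_1\cap F_2$.
\end{proof}

\section{The auxiliary spaces}

We first construct zero-dimensional spaces all of whose
neighbourhoods, in a suitable ambient space, contain a cube. They are
relatives of the spaces of Roy \cite{Ro} and Kulesza \cite{Ku1}. The
idea of placing a zero-dimensional metric space over a cube so as to
retain its covering dimension is due to Mr\'owka \cite{M1,M2} and
Kulesza \cite{Ku2}, who used the additional axiom $S(\aleph_0)$. We
need a version in ZFC which is uniform in a parameter space $T$.

\begin{theorem}\label{sections}
Let $T\neq\emptyset$ be complete and zero-dimensional, and let
$N\ge1$. There are a complete space $E$, a map $\pi:E\to I^N$ and a
closed zero-dimensional set $A\subseteq T\times E$ with the following
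property. Every open set $O$ with $A\subseteq O\subseteq T\times E$
contains $T\times\sigma(I^N)$ for some section $\sigma$ of $\pi$.
\end{theorem}

The proof uses a partition lemma for trees of the kind studied by
Rubin and Shelah \cite{RS}. We include the short argument. Let $\mu$
be an infinite cardinal and let $D$ be a discrete space of cardinality
$\mu^+$. Call a nonempty tree $S\subseteq D^{<\omega}$ {\it full} if
each of its nodes has $\mu^+$ immediate successors in $S$.

\begin{lemma}\label{tree}
If $D^\omega$ is covered by at most $\mu$ closed sets, then one of
them contains all branches of a full tree.
\end{lemma}

\begin{proof}
Let $C$ be one of the sets. Give a node rank $0$ if no member of $C$
extends it. For $\alpha>0$, give it rank $\le\alpha$ if all but at
most $\mu$ of its immediate successors have rank $<\alpha$. If the
root receives no rank, then the nodes none of whose initial segments
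has a rank form a full tree. Its branches lie in $C$, since $C$ is
closed.

Suppose that the root has a rank for every $C$. Avoiding at most $\mu$
values at each step, choose $d_0,d_1,\dots$ so that all positive ranks
decrease at every step. This sequence lies in none of the sets, a
contradiction.
\end{proof}

\noindent{\it Proof of Theorem \ref{sections}.}
We begin with $N=1$. Let $\cF$ be the set of all maps $T\to(0,1]$, let
$\mu=|\cF|$ and $|D|=\mu^+$, and let $B$ be the set of all functions
$D\to\cF$. For a set $S$ let
\[ J(S)=\{r\mathbf e_s: 0\le r\le1,\ s\in S\}\subseteq\ell_1(S) \]
be the hedgehog. If $r>0$, we call $s$ the {\it label} of
$r\mathbf e_s$. Labels are locally constant on $J(S)\setminus\{0\}$.

Put $V_n=I\cap2^{-n}\Z$ for $n\ge0$ and $W_n=V_n\setminus V_{n-1}$ for
$n\ge1$. Let $E$ consist of all $e=(t,(x_n,y_n)_{n\ge1})$ such that
$t\in I$, $x_n\in J(D)$, $y_n\in J(B)$ and
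\[ \|x_n\|=\dist(t,W_n),\qquad \|y_n\|=\dist(t,V_{n-1}). \]
These norms are at most $2^{-n}$. Give $E$ the supremum metric, which
is complete, and give $T\times E$ a maximum metric. Put $\pi(e)=t$.
Let $\Gamma_n$ be the set of all $(\tau,e)\in T\times E$ for which
$x_n$ has a label $d$, $y_n$ has a label $b$, and
\[ \|x_n\|<b(d)(\tau). \]
Each $\Gamma_n$ is open. We put
$A=(T\times E)\setminus\bigcup_n\Gamma_n$.

\begin{fact}
The space $A$ is zero-dimensional.
\end{fact}

\begin{proof}
Let $U$ be a component of $I\setminus W_n$ and let $d\in D$. The set
$C$ of all points of $A$ for which $t\in U$ and $x_n$ has label $d$ is
open in $A$. Suppose that it has a limit point $(\tau,e)\notin C$. At
this point $t\in W_n$, so $x_n=0$ and $y_n$ has a label $b$. Nearby
points $(\tau',e')\in C$ have the same label $b$ and hence satisfy
$\|x'_n\|\ge b(d)(\tau')$. In the limit $0\ge b(d)(\tau)$, which is
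false. So $C$ is clopen.

Now let $(\tau,e)\in A$ and $k\ge1$. For all large $n$ this point lies
in such a set $C$. Take $n>k$ so large that each of the coordinates
$x_i,y_i$ $(i\le k)$ which is nonzero at $e$ is nonzero throughout
$C$. The points of $C$ at which these coordinates have the same labels
as at $e$ form a clopen set, and their $E$-coordinates are within
$2^{-k}$ of $e$. It remains to restrict the $T$-coordinate to a small
clopen neighbourhood of $\tau$.
\end{proof}

\noindent{\it Proof of Theorem \ref{sections}, continued.}
Each component of $I\setminus W_n$ contains exactly one point $v$ of
$V_{n-1}$. A choice of labels $b_n\in B$ and $d_{n,v}\in D$, for
$n\ge1$ and $v\in V_{n-1}$, therefore defines a section. Namely, $y_n$
has label $b_n$ wherever it is nonzero, and $x_n$ has label $d_{n,v}$
over the component of $v$. We consider only sections of this form.
They are $1$-Lipschitz.

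Let $O\supseteq A$ be open. By the end of stage $n$ we shall have
chosen the labels $b_i$ and $d_{i,v}$ for $i\le n$, and a full tree
$S^n_v$ for each $v\in V_n$. Call a section {\it $n$-admissible} if it
uses these labels and if $(d_{n+1,v},d_{n+2,v},\dots)$ is a branch of
$S^n_v$ for each $v\in V_n$. We require
\begin{equation}\label{stage}
(T\times\sigma(I))\cap(\Gamma_1\cup\dots\cup\Gamma_n)\subseteq O
\quad\text{for all $n$-admissible }\sigma.
\end{equation}
At stage $0$ take both trees to be $D^{<\omega}$.

At stage $n\ge1$, let $D_v$ be the first level of $S_v^{n-1}$ for
$v\in V_{n-1}$. These finitely many sets have cardinality $\mu^+$, so
we can choose $b_n\in B$ which maps each of them onto $\cF$.

Let $w\in W_n$. Over $w$ we have $x_n=0$, and $y_i=0$ for all $i>n$.
Thus, for sections using the labels chosen so far, $\sigma(w)$ depends
only on $s=(d_{n+1,w},d_{n+2,w},\dots)$. Write $\sigma(w)=e_w(s)$; the
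function $e_w:D^\omega\to E$ is continuous. Every $s$ occurs for an
$(n-1)$-admissible section using $b_n$, and $(\tau,e_w(s))$ lies in no
$\Gamma_i$ with $i\ge n$. By (\ref{stage}) for $n-1$ and
$A\subseteq O$, it follows that $T\times\{e_w(s)\}\subseteq O$.
Therefore the closed sets
\[ \bigl\{s:\dist\bigl((\tau,e_w(s)),(T\times E)\setminus O\bigr)
   \ge\delta(\tau)\text{ for all }\tau\in T\bigr\}
   \qquad(\delta\in\cF) \]
cover $D^\omega$. By Lemma \ref{tree} one of them, with index
$\delta_w$, contains the branches of a full tree $S^n_w$.

Put $\delta=\min_{w\in W_n}\delta_w$. For $v\in V_{n-1}$ choose
$d_{n,v}\in D_v$ with $b_n(d_{n,v})=\delta$, and let $S^n_v$ be the
tree of continuations of $d_{n,v}$ in $S^{n-1}_v$. Then every
$n$-admissible $\sigma$ is $(n-1)$-admissible. If moreover
$(\tau,\sigma(t))\in\Gamma_n$, then $|t-w|<\delta(\tau)$ for some
$w\in W_n$. So $(\tau,\sigma(t))$ is at distance less than
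$\delta_w(\tau)$ from $(\tau,\sigma(w))$, and it lies in $O$. This
proves (\ref{stage}).

The section defined by all the chosen labels is $n$-admissible for
every $n$. Hence $T\times\sigma(I)\subseteq O$, and the case $N=1$ is
proved.

Finally, suppose that $A'\subseteq T\times E'$ works for $N$. Apply
the case $N=1$ with $A'$ in place of $T$, obtaining
$A\subseteq A'\times E''$. Put $E=E'\times E''$, with the product map
to $I^{N+1}$. An open set $O\supseteq A$ in $T\times E$ contains
$A'\times\sigma''(I)$ for some section $\sigma''$. The set of all
$a\in T\times E'$ with $\{a\}\times\sigma''(I)\subseteq O$ is open and
contains $A'$, so it contains some $T\times\sigma'(I^N)$. Take
$\sigma=\sigma'\times\sigma''$. \qed

\medskip

Next we construct the space which will be attached to the interval.
Call a compact subset of $I^N$ {\it small} if it contains no continuum
meeting two opposite faces of $I^N$.

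\begin{theorem}\label{gadget}
Let $T\ne\emptyset$ be complete and zero-dimensional. There are a
Banach space $\B$ and a complete subspace $G$ of its closed unit ball,
with $0\in G$ and $\ind G\le1$, such that the following holds.

Let $N\ge1$ and $\varepsilon>0$. Let $K\subseteq\B\times T$ be closed
and disjoint from $G\times T$. Let $\cM$ be a finite family of closed
subsets of $\B\times T$, each meeting $G\times T$ in a
zero-dimensional set. Then there is a map
$\theta:I\times I^N\times T\to\B$ such that
\begin{enumerate}
\item $\|\theta\|\le\varepsilon$, and $\theta(0,p,\tau)=0$ for all
$p,\tau$;
\item $(\theta(s,p,\tau),\tau)\notin K$ for all $s,p,\tau$;
\item $\{p\in I^N:(\theta(1,p,\tau),\tau)\in M\}$ is small for all
$M\in\cM$ and $\tau\in T$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $E^{(N)}$, $\pi$ and $A^{(N)}$ be given by Theorem \ref{sections}
for $T$ and $N$. We use two kinds of indices. The first are the pairs
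$\alpha=(N,i)$ of positive integers; for these put
$Z_\alpha=T\times E^{(N)}$. The second are the triples
$\gamma=(\alpha,\sigma,\delta)$, where $\alpha=(N,i)$, $\sigma$ is a
section of $E^{(N)}\to I^N$, and $\delta:T\to(0,1]$ is a map; for
these put $Z_\gamma=T\times E^{(N+1)}$.

For each index $\iota$ of either kind, let $j_\iota$ embed $Z_\iota$
in the unit sphere of a Banach space $\B_\iota$. Let $\B$ be the
$c_0$-sum of all the $\B_\iota$. Define maps $e_\iota:Z_\iota\to\B$ by
$e_\alpha=j_\alpha/i$ and
\[ e_\gamma(\tau,y)=\frac si\Bigl(j_\alpha(\tau,\sigma(p))
   +\delta(\tau)j_\gamma(\tau,y)\Bigr),
   \quad\text{where }\pi(y)=(s,p)\in I\times I^N. \]
Put $G=G_0\cup G_1$, where
\[ G_0=\{0\}\cup\bigcup_\alpha e_\alpha(A^{(N)}),\qquad
   G_1=\bigcup_\gamma e_\gamma\bigl(A^{(N+1)}\cap\{s>0\}\bigr). \]
The $\gamma$-th piece of $G_1$ is the set of points of $G$ whose
$\gamma$-coordinate is nonzero. Normalizing that coordinate shows that
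the piece is homeomorphic to $A^{(N+1)}\cap\{s>0\}$. Hence $G_1$ is a
topological sum of complete zero-dimensional spaces. So is
$G_0\setminus\{0\}$. The norm takes only rational values on $G_0$, so
$G_0$ is zero-dimensional too. Thus $G$ is complete and $\ind G\le1$.

Now let $N,\varepsilon,K,\cM$ be given. Fix $\alpha=(N,i)$ with
$1/i\le\varepsilon$. For $a=(\tau,x)\in A^{(N)}$ and $M\in\cM$, Lemma
\ref{function} gives $k_{a,M}:\B\times T\to\R$ which is positive at
$(e_\alpha(a),\tau)$ and has no zero on $M\cap(G\times T)$. Since
$e_\alpha$ is an embedding, we can also arrange the following.
\begin{itemize}
\item[$(*)$] If $k_{a,M}(v,\tau')>0$ and the $\alpha$-coordinate of
$v$ is $e_\alpha(\tau',x')$, then $\|\pi(x')-\pi(x)\|_\infty<1/2$.
\end{itemize}
Consider the set of all $(\tau,x)\in Z_\alpha$ such that for each
$M\in\cM$ some $k_{a,M}$ is positive at $(e_\alpha(\tau,x),\tau)$. It
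is open and contains $A^{(N)}$. So it contains $T\times\sigma(I^N)$
for a section $\sigma$.

By the compactness of $I^N$ and the paracompactness of $T$, there are
a locally finite closed cover $(T_\nu)$ of $T$, finite sets
$F_\nu\subseteq A^{(N)}$ and numbers $\delta_\nu>0$ with the following
property.
\begin{itemize}
\item[$(**)$] If $\tau\in T_\nu$, $M\in\cM$ and
$\|v-e_\alpha(\tau,\sigma(p))\|\le\delta_\nu$ for some $p$, then
$k_{a,M}(v,\tau)>0$ for some $a\in F_\nu$.
\end{itemize}
Choose a map $\delta:T\to(0,1]$ with $\delta\le\delta_\nu$ on each
$T_\nu$, and put $\gamma=(\alpha,\sigma,\delta)$. The set
\[ K'=K\cup\bigcup_\nu\ \bigcup_{a\in F_\nu,\ M\in\cM}
   \bigl(M\cap k_{a,M}^{-1}(0)\cap(\B\times T_\nu)\bigr) \]
is closed and misses $G\times T$. Hence the points $(\tau,y)$ with
$(e_\gamma(\tau,y),\tau)\notin K'$ form an open neighbourhood of
$A^{(N+1)}$. It contains $T\times\sigma'(I^{N+1})$ for a section
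$\sigma'$. Put
\[ \theta(s,p,\tau)=e_\gamma(\tau,\sigma'(s,p)). \]
Then (1) and (2) hold.

For (3), let $\tau\in T_\nu$ and let $C$ be a continuum in the set
under consideration. By $(**)$ there is $a\in F_\nu$ such that
$p\mapsto k_{a,M}(\theta(1,p,\tau),\tau)$ is positive somewhere on
$C$. This function has no zero on $C$, because $K'$ is avoided. So it
is positive throughout $C$. By $(*)$, $C$ does not meet two opposite
faces.
\end{proof}

Note that the second paragraph of Theorem \ref{gadget} remains true
when $G$ is replaced by a positive scalar multiple of $G$.

\section{Our spaces $X$ and $Y$}

We start with the carpet. Let $Q_0$ be the closed unit disc in $\R^2$,
and fix distinct interior points $o$ and $o'$. We define finite
families $\cC_n$ of circles and compact sets $Q_n$ for $n\ge1$. Each
$Q_n$ will be $Q_0$ minus finitely many open discs, called {\it
holes}, whose closures are disjoint and lie in the interior of $Q_0$.
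Write $\cC_{\le n}=\cC_1\cup\dots\cup\cC_n$. Step $n$ has three parts.

First, cover $Q_{n-1}$ by finitely many open discs of radius less than
$1/n$, and let $\cC_n$ consist of their boundary circles. We require
that each $C\in\cC_n$ be new, avoid $o$ and $o'$, be transversal to
$\partial Q_{n-1}$, and meet $Q_{n-1}$ in a nonempty connected set.
Every sufficiently small circle about a point of $Q_{n-1}$ has these
properties.

Second, for each $C\in\cC_n$ which separates $o$ from $o'$, choose a
{\it mark} $x_C\in C\cap Q_{n-1}$.

Third, for each $C\in\cC_{\le n}$ make finitely many small new holes
centred on $C$. We say that they {\it belong to} $C$. Their closures
are to avoid $o$, $o'$, all marks chosen so far, and all other circles
of $\cC_{\le n}$. This defines $Q_n$. All but finitely many points of
$C\cap Q_{n-1}$ are available as centres. So we can arrange that, for
every $C\in\cC_{\le n}$, the components of $C\cap Q_n$ are arcs of
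length less than $1/n$.

Put $Q=\bigcap_nQ_n$, and let $R$ consist of $o$, $o'$ and all the
marks. Then $R$ is a compact subset of $Q$ which can accumulate only
at $o$ and $o'$. For every circle $C$ of the construction choose a set
$\Lambda_C\subseteq(0,1)$ consisting of a sequence of irrationals
decreasing to $0$. Choose these sets pairwise disjoint. We write
points of $\R^2\times I$ as $(z,h)$.

\begin{lemma}\label{chains}
For each $n\ge2$ there are a polyhedral $1$-chain $\beta_n$ in
$Q_n\times\{1/n\}$ and a polyhedral $2$-chain $\Xi_n$ in
$Q_n\times[1/n,1]$ such that
\begin{enumerate}
\item $\partial\beta_n=(o,1/n)+(o',1/n)$;
\item $\partial\Xi_n=\beta_n+\rho_n$, where each point of $\rho_n$
satisfies $h=1$ or $\dist(z,R)\le2/n$;
\item $\Xi_n$ avoids $C\times\Lambda_C$ for every $C\in\cC_{\le n}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first find a polygonal $1$-chain $\beta$ in the interior of $Q_n$,
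in general position with respect to $\cC_{\le n}$, with
$\partial\beta=o+o'$ and with the following property. For every
$C\in\cC_{\le n}$, it crosses each component of $C\cap Q_n$ an even
number of times, except for the component containing $x_C$ if $C$ has
a mark.

Start with any path from $o$ to $o'$ in general position, and treat
the circles of $\cC_1,\cC_2,\dots,\cC_n$ in this order. Let
$C\in\cC_i$. The components of $C\cap Q_n$ are arranged along the
connected set $C\cap Q_{i-1}$, and consecutive ones are separated by
holes belonging to $C$. A loop just outside such a hole crosses the
two adjacent arcs once each and meets no other circle of
$\cC_{\le i}$. The total number of crossings with $C$ is odd exactly
when $C$ has a mark. So adding suitable loops gives the required
parities on $C$, without affecting the circles already treated.

Put $\beta_n=\beta\times\{1/n\}$. The chain $\beta\times[1/n,1]$ meets
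the sets $C\times\Lambda_C$ $(C\in\cC_{\le n})$ transversally in
finitely many points. They lie on finitely many pairwise disjoint arcs
$J\times\{\lambda\}$, where $J$ is a component of $C\cap Q_n$ and
$\lambda\in\Lambda_C$. Cut a small square out of the chain around each
of these points.

On each arc, group the points in pairs, with one left over if
$x_C\in J$. The boundaries of two paired squares are meridians of the
arc, so they can be joined by a polyhedral tube running along it.
Sufficiently thin tubes lie in $Q_n\times[1/n,1]$ and avoid the sets
in (3). Adding them gives $\Xi_n$. Apart from $\beta_n$, its boundary
consists of $\beta\times\{1\}$, the vertical segments over $o$ and
$o'$, and the boundaries of the unpaired squares. The last of these
project to within $2/n$ of a mark.
\end{proof}

Let $P_n$ be the union of the supports of $\Xi_n$ and $\beta_n$. It is
a compact polyhedron of dimension at most $2$, and it avoids
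$C\times\Lambda_C$ for $C\in\cC_{\le n}$.

Apply Theorem \ref{sections} with a one-point parameter space and
$N=3$, identifying $I^3$ with $[-1,1]^2\times I$. We get
$A\subseteq E$ and $\pi=(z,h)$. Put $E_n=\pi^{-1}(P_n)$ and
$T_n=A\cap E_n$. Adding $E\setminus E_n$ to a neighbourhood of $T_n$
shows the following.

\begin{fact}\label{lift}
Every neighbourhood of $T_n$ in $E_n$ contains the image of a section
of $\pi:E_n\to P_n$.
\end{fact}

Let $j$ embed the topological sum $\bigsqcup_{n\ge2}E_n$ in the unit
sphere of a Banach space $\B'$. Since $h>0$ on this sum, the map
$e\mapsto(z(e),h(e)j(e))$ embeds it in $\R^2\times\B'$, and we
identify it with its image. We extend $z$ and $h$ to $\R^2\times\B'$
as the first coordinate and the norm of the second coordinate. We also
identify $Q$ with $Q\times\{0\}$.

\begin{definition}
Let $T=\bigsqcup_{n\ge2}T_n$, and let $G\subseteq\B$ be given by
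Theorem \ref{gadget} for this $T$. Let $q_1,q_2,\dots$ enumerate the
rationals of $I$ without repetition. We put
\begin{align*}
X&=(I\times\{0\})\cup\bigcup_{i\ge1}\bigl(\{q_i\}\times i^{-1}G\bigr)
   \subseteq I\times\B,\\
Y&=Q\cup T\subseteq\R^2\times\B'.
\end{align*}
\end{definition}

\begin{mtheorem}\label{main}
The spaces $X$ and $Y$ are completely metrizable, $\ind X=\ind Y=1$,
and $\ind(X\times Y)=3$. Consequently their topological sum is a
completely metrizable space with $\ind=1$ whose square has $\ind=3$.
\end{mtheorem}

In view of Lemma \ref{upper}, two things have to be shown. We deal
with the factors here, and with the lower bound for the product in
Section 5.

\begin{theorem}\label{main1}
The spaces $X$ and $Y$ are complete, and $\ind X=\ind Y=1$.
\end{theorem}

\begin{proof}
The complement of $I\times\{0\}$ in $X$ is open and is a topological
sum of copies of $G\setminus\{0\}$. The complement of $Q$ in $Y$ is
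the open, complete, zero-dimensional set $T$. So both spaces are
complete. Both contain arcs, since $\partial Q_0\subseteq Q$. It
remains to find small neighbourhoods with zero-dimensional boundaries
at the points of $I\times\{0\}$ and of $Q$.

Given $(t,0)\in X$ and $\varepsilon>0$, take the part of $X$ over a
short open interval about $t$ with irrational endpoints. For the
finitely many $q_i$ in this interval with $1/i\ge\varepsilon$, replace
$i^{-1}G$ by a small open neighbourhood of $0$ in $i^{-1}G$ with
zero-dimensional boundary. The boundary of the resulting open set is a
finite disjoint union of closed zero-dimensional sets.

For $Y$, we first show that $Y_C=\{y\in Y:z(y)\in C\}$ is
zero-dimensional for every circle $C$ of the construction. Only points
$x\in C\cap Q$ need attention. Take a large $n$ with
$C\in\cC_{\le n}$. There is a short open arc $J\subseteq C$ about $x$
whose endpoints lie outside $Q_n$. Choose $\lambda\in\Lambda_C$ with
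$\lambda<1/n$. A point of $Y_C$ with $h\le\lambda$ lies in $Q$ or in
some $T_k$ with $k>n$. Hence it satisfies $z\in Q_n$ and, by Lemma
\ref{chains}(3), $h\ne\lambda$. Thus
$\{y\in Y_C:z(y)\in J,\ h(y)<\lambda\}$ is a small clopen
neighbourhood of $x$ in $Y_C$.

Now each point of $Q$ has arbitrarily small neighbourhoods of the form
$\{y\in Y:z(y)\in U,\ h(y)<\varepsilon\}$, where $U$ is the open disc
bounded by one of our circles $C$. The boundary of such a set is
contained in $Y_C\cup\{y\in Y:h(y)=\varepsilon\}$. This union
coincides with $Y_C$ near $Q$, and off $Q$ it is contained in $T$. So
it is zero-dimensional.
\end{proof}

\section{Why $X\times Y$ is not two-dimensional}

The following theorem completes the proof of Main Theorem \ref{main}.

\begin{theorem}\label{main2}
$\ind(X\times Y)\ge3$.
\end{theorem}

\noindent{\it Proof.}
Suppose that $\ind(X\times Y)\le2$. We shall choose finitely many
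functions, pull them back to a compact polyhedron, and count their
zeros.

We work in $\Omega=I\times\B\times(\R^2\times\B')$, whose points are
written $(t,v,y)$. We regard $z$ and $h$ as functions on $\Omega$. For
$x\in Q$ we abbreviate $(t,0,x)$ to $(t,x)$, so that $I\times Q$ is a
compact subset of $X\times Y$.

By Lemma \ref{function} there is $f:\Omega\to\R$ such that $f(0,o)>0$,
$f<0$ wherever $t=1$ or $z=o'$, and
\[ L=(X\times Y)\cap f^{-1}(0) \]
has $\ind L\le1$. The set $R_0=\{x\in R:f(0,x)=0\}$ is compact and
contains neither $o$ nor $o'$. So it is a finite set of isolated
points of $R$.

Call a map $\Omega\to\R$ {\it good} if its zero set meets $L$ in a
zero-dimensional set. Call it {\it remote} if, for some $\eta>0$, it
is negative wherever $h\ge1$ or $\dist(z,R)\le\eta$. A maximum over an
empty family of functions is understood to be the constant $-1$.

\begin{lemma}\label{g}
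There are rationals $0=t_0<t_1<\dots<t_m=1$ and good functions
$g_1,\dots,g_m$ such that $g_j>0$ on $[t_{j-1},t_j]\times R_0$, and
$g_j<0$ wherever $z\in R\setminus R_0$.
\end{lemma}

\begin{proof}
Choose disjoint open discs $U_x$ $(x\in R_0)$ with $U_x\cap R=\{x\}$.
Fix $t\in I$. For each $x\in R_0$, Lemma \ref{function} gives a good
function which is positive at $(t,x)$ and negative wherever
$z\notin U_x$. These functions have disjoint zero sets, so their
maximum is good. It is positive on $\{t'\}\times R_0$ for all $t'$
near $t$. Now use the compactness of $I$.
\end{proof}

We also let $g_0$ be the constant $1$.

\begin{lemma}\label{ku}
There are remote functions $k_1,\dots,k_m$ and $u_0,\dots,u_{m-1}$,
and a finite family $\cW\supseteq\{g_1,\dots,g_m\}$ of good functions,
such that
\begin{enumerate}
\item $f$, $g_j$ and $k_j$ have no common zero in $X\times Y$;
\item $k_j>0$ at all points of $[t_{j-1},t_j]\times Q$ where
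$f=g_j=0$;
\item $u_j>0$ at all points of $\{t_j\}\times Q$ where $f=0$ and
$g_jg_{j+1}\le0$;
\item every zero of $u_j$ is a zero of a member of $\cW$.
\end{enumerate}
\end{lemma}

\begin{proof}
The points in (2) form a compact set. It misses $I\times R$, because
$g_j$ has no zero on $[t_{j-1},t_j]\times R$. Apply Lemma
\ref{function} to the zero-dimensional set $L\cap g_j^{-1}(0)$. For
each point of our compact set we get a remote function which is
positive there and has no zero on $L\cap g_j^{-1}(0)$. A finite
maximum of these functions serves as $k_j$.

The points in (3) also form a compact set which misses $I\times R$.
For $j\ge1$ this holds because $g_j$ and $g_{j+1}$ have the same
nonzero sign at each point of $\{t_j\}\times R$. For $j=0$ it holds
because $g_1>0$ at the zeros of $f$ in $\{0\}\times R$. By Lemma
\ref{function} applied to $L$, we can take $u_j$ to be the maximum of
finitely many good remote functions. Put all of these into $\cW$.
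\end{proof}

\begin{fact}\label{near}
There is $n\ge2$ with the following properties. All $k_j$ and $u_j$
are negative wherever $h=1$ or $\dist(z,R)\le2/n$. Moreover, at every
point of $\Omega$ with $\|v\|\le1/n$, $h\le1/n$ and $z\in Q_n$:
\begin{enumerate}
\item if $t=0$ and $z=o$, then $f>0$;
\item if $t\in[t_{j-1},t_j]$ and $f=g_j=0$, then $k_j>0$;
\item if $t=t_j$ with $j<m$, $f=0$ and $g_jg_{j+1}\le0$, then $u_j>0$.
\end{enumerate}
\end{fact}

\begin{proof}
The first assertion holds for all large $n$ by remoteness. If one of
(1)--(3) failed for infinitely many $n$, then a subsequence of the
offending points would converge to a point of $I\times Q$. This point
would contradict $f(0,o)>0$ or Lemma \ref{ku}.
\end{proof}

\noindent{\it Proof of Theorem \ref{main2}, continued.}
Fix such an $n$, write $P,\beta,\Xi,\rho$ for
$P_n,\beta_n,\Xi_n,\rho_n$, and put $N=3m|\cW|$. For each $j<m$ apply
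Theorem \ref{gadget} to the multiple of $G$ attached at $t_j$, with
$\varepsilon=1/n$ and with the closed sets
\begin{align*}
K&=\{(v,\tau):f=g_i=k_i=0\text{ at }(t_j,v,\tau)
     \text{ for some }1\le i\le m\},\\
M_w&=\{(v,\tau):f=w=0\text{ at }(t_j,v,\tau)\}\qquad(w\in\cW).
\end{align*}
Restrict the resulting map to $\tau\in T_n$. Since $T_n$ is closed in
$E_n$, Dugundji's extension theorem \cite{Du} for maps into convex
sets extends it to
\[ \theta_j:I\times I^N\times E_n\to\B,\qquad
   \|\theta_j\|\le1/n,\qquad \theta_j(0,\cdot,\cdot)=0. \]
Put $\theta_m=0$. Define $\xi:[0,m]\times I^N\times E_n\to\Omega$ as
follows. As $r$ runs through the three thirds of $[j-1,j]$, the point
$\xi(r,p,e)$ runs in turn through
\[ \begin{array}{ll}
(t_{j-1},\theta_{j-1}(s,p,e),e),& s\text{ from $1$ to $0$},\\
(t,0,e),& t\text{ from $t_{j-1}$ to $t_j$},\\
(t_j,\theta_j(s,p,e),e),& s\text{ from $0$ to $1$}.
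\end{array} \]
Let $O$ be the set of all $e\in E_n$ such that
\begin{itemize}
\item for $1\le j\le m$, the functions $f,g_j,k_j$ have no common zero
on $\xi([j-1,j]\times I^N\times\{e\})$;
\item for $j<m$ and $w\in\cW$, the set
$\{p:f=w=0\text{ at }\xi(j,p,e)\}$ is small.
\end{itemize}
The first condition is open by compactness. The second is open because
a Hausdorff limit of continua meeting two opposite faces is again such
a continuum. By Theorem \ref{gadget} and Lemma \ref{ku}(1) we have
$T_n\subseteq O$. So Fact \ref{lift} gives a section $\sigma:P\to O$.

From now on we regard all our functions as functions on the compact
polyhedron
\[ \Pi=[0,m]\times I^N\times P, \]
by composing them with $(r,p,c)\mapsto\xi(r,p,\sigma(c))$. At this
image point we have $(z,h)=c$. In particular, Fact \ref{near}(1)--(3)
applies whenever $c$ lies in $\beta$. The next lemma lets us avoid the
small sets.

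\begin{lemma}\label{psi}
There is a map $\psi:I^N\times P\to\R^N$ with the following
properties. For each $i$, $\psi_i<0$ where $p_i=0$ and $\psi_i>0$
where $p_i=1$. For $j<m$ and $w\in\cW$, the map $\psi$ has no zero on
\[ Z_{j,w}=\{(p,c):f=w=0\text{ at }(j,p,c)\}. \]
\end{lemma}

\begin{proof}
Say that a compact subset of $I^N$, or of $I^N\times P$, {\it splits}
if for each $i$ it is a disjoint union of two compact sets, the first
missing $\{p_i=1\}$ and the second missing $\{p_i=0\}$. Components and
quasi-components agree in compact spaces, so every small set splits.
Hence all fibres of $Z_{j,w}$ over $P$ split. By compactness, so does
the part of $Z_{j,w}$ over any closed set of sufficiently small
diameter.

Triangulate $P$ finely. For $d=0,1,2$ let $F_d$ be the union of the
closed stars, in the second barycentric subdivision, of the
barycentres of the $d$-simplices. The stars making up $F_d$ are
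pairwise disjoint, and $P=F_0\cup F_1\cup F_2$. Thus the part of
$Z_{j,w}$ over $F_d$ splits.

Index the $N$ coordinates by the triples $i=(j,w,d)$. For such an $i$,
take the splitting of the part of $Z_{j,w}$ over $F_d$ in direction
$i$. By Tietze's theorem there is $\psi_i$ which equals $-1$ on the
first set and on $\{p_i=0\}$, and equals $1$ on the second set and on
$\{p_i=1\}$.
\end{proof}

\noindent{\it Proof of Theorem \ref{main2}, continued.}
Write $\bar o=(o,1/n)$ and $\bar o'=(o',1/n)$, so that
$\partial\beta=\bar o+\bar o'$. We have obtained the following
conditions on $\Pi$.
\begin{itemize}
\item[(a)] $\psi_i<0$ if $p_i=0$, and $\psi_i>0$ if $p_i=1$.
\item[(b)] $f>0$ if $r=0$ and $c=\bar o$, while $f<0$ if $r=m$ or
$c=\bar o'$. For $j\ge1$, $g_j<0$ if $c\in\{\bar o,\bar o'\}$.
\item[(c)] All $k_j$ and $u_j$ are negative if $c$ lies in $\rho$.
\item[(d)] Let $r\in[j-1,j]$ and $f=g_j=0$. Then $k_j\ne0$. If $c$
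lies in $\beta$, then $k_j>0$.
\item[(e)] Let $r=j<m$, $\psi=0$ and $f=0$. Then $u_j$ and all $g_i$
are nonzero. If $c$ lies in $\beta$ and $g_jg_{j+1}\le0$, then
$u_j>0$.
\end{itemize}
Each condition says that certain compact sets, defined by equations
and weak inequalities, are empty. So (a)--(e) persist under uniformly
small changes of the functions.

Triangulate $P$ so that $\beta$ and $\Xi$ are simplicial, and
subdivide $[0,m]$ at the integers. Take a fine triangulation of $\Pi$
refining the product cell structure. Replace the $\psi_i$, $f$, $g_j$
$(j\ge1)$, $k_j$ and $u_j$ by close approximations which are affine on
each simplex and have generic values at the vertices. All zero sets
below are then in general position.

For a cellular chain $a$ in $[0,m]\times P$, let $\tilde a$ be its
product with $I^N$, and put
\[ \langle a\rangle=\tilde a\cap\{\psi=0,\ f=0\}. \]
This is a chain of dimension $\dim a-1$. By (a), $\psi$ has no zero
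with $p\in\partial I^N$, so
$\partial\langle a\rangle=\langle\partial a\rangle$. Let
$\nu_j(g)\in\Z/2$ be the number of points of the $0$-chain
$\langle\{j\}\times\beta\rangle$ at which $g>0$. The next three facts
all rest on the boundary of a $1$-chain having an even number of
points.

\begin{fact}\label{start}
$\nu_0(g_0)=1$.
\end{fact}

\begin{proof}
Let $a=\{0\}\times\beta$, and consider the $1$-chain
$\tilde a\cap\{\psi=0,\ f\ge0\}$. By (a) and (b), its boundary
consists of $\langle a\rangle$ and the zeros of $\psi$ in
$\{0\}\times I^N\times\{\bar o\}$. On the boundary of this cube, (a)
shows that $\psi$ is linearly homotopic, without zeros, to
$p\mapsto p-(\frac12,\dots,\frac12)$. So the number of these zeros is
odd. Hence $\langle a\rangle$ has an odd number of points.
\end{proof}

\begin{fact}\label{switch}
$\nu_j(g_j)=\nu_j(g_{j+1})$ for $0\le j<m$.
\end{fact}

\begin{proof}
By (e), the conditions $u_j>0$ and $g_jg_{j+1}<0$ define a clopen part
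of the $1$-chain $\langle\{j\}\times\Xi\rangle$. Its boundary is the
corresponding part of
$\langle\{j\}\times\beta\rangle+\langle\{j\}\times\rho\rangle$. By (c)
the second summand contributes nothing. By (e) the first contributes
exactly its points with $g_jg_{j+1}<0$. So the number of such points
is even.
\end{proof}

\begin{fact}\label{move}
$\nu_{j-1}(g_j)=\nu_j(g_j)$ for $1\le j\le m$.
\end{fact}

\begin{proof}
Put $J=[j-1,j]$ and $S=\langle J\times\beta\rangle\cap\{g_j=0\}$. By
(b), the $1$-chain $\langle J\times\beta\rangle\cap\{g_j\ge0\}$ has no
points over $\partial\beta$. So its boundary consists of $S$ and the
points counted by $\nu_{j-1}(g_j)$ and $\nu_j(g_j)$. It suffices to
show that $S$ has an even number of points.

By (d), the condition $k_j>0$ defines a clopen part of the $1$-chain
$\langle J\times\Xi\rangle\cap\{g_j=0\}$. This part has no points over
$\partial J$, by (e) and, when $j=m$, by (b). It has no points over
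$\rho$, by (c). It contains all of $S$, by (d). Hence its boundary is
$S$.
\end{proof}

\noindent{\it Proof of Theorem \ref{main2}, concluded.}
Facts \ref{start}, \ref{switch} and \ref{move} give
\[ 1=\nu_0(g_0)=\nu_0(g_1)=\nu_1(g_1)=\nu_1(g_2)=\dots=\nu_m(g_m). \]
But $f<0$ where $r=m$, so $\nu_m(g_m)=0$. This contradiction proves
Theorem \ref{main2}. Together with Theorem \ref{main1} and Lemma
\ref{upper}, it proves Main Theorem \ref{main}. \qed

\begin{thebibliography}{99}

\bibitem{Ba}{\bf V.N. Basmanov}, {\it On inductive dimensions of
products of spaces}, Moscow Univ. Math. Bull. {\bf 36} (1981), no.~1,
19--22.

\bibitem{CK}{\bf V.A. Chatyrko and K.L. Kozlov}, {\it On (transfinite)
small inductive dimension of products}, Comment. Math. Univ. Carolin.
{\bf 41} (2000), 597--603.

\bibitem{vD}{\bf E.K. van Douwen}, {\it The small inductive dimension
can be raised by the adjunction of a single point}, Indag. Math.
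{\bf 35} (1973), 434--442.

\bibitem{Du}{\bf J. Dugundji}, {\it An extension of Tietze's theorem},
Pacific J. Math. {\bf 1} (1951), 353--367.

\bibitem{GT}{\bf R. Engelking}, {\it General Topology}, Heldermann
Verlag, Berlin (1989).

\bibitem{E}{\bf R. Engelking}, {\it Theory of Dimensions, Finite and
Infinite}, Heldermann Verlag, Lemgo (1995).

\bibitem{Fi}{\bf V.V. Filippov}, {\it On the inductive dimension of
the product of bicompacta}, Soviet Math. Dokl. {\bf 13} (1972),
250--254.

\bibitem{Ku1}{\bf J. Kulesza}, {\it An example in the dimension theory
of metrizable spaces}, Topology Appl. {\bf 35} (1990), 109--120.

\bibitem{Ku2}{\bf J. Kulesza}, {\it On metrizable spaces in dimension
theory}, RIMS K\^oky\^uroku {\bf 1188} (2001).

\bibitem{M1}{\bf S. Mr\'owka}, {\it Small inductive dimension of
completions of metric spaces}, Proc. Amer. Math. Soc. {\bf 125}
(1997), 1545--1554.

\bibitem{M2}{\bf S. Mr\'owka}, {\it Small inductive dimension of
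completions of metric spaces. II}, Proc. Amer. Math. Soc. {\bf 128}
(2000), 1247--1256.

\bibitem{Pa}{\bf B.A. Pasynkov}, {\it On inductive dimensions}, Soviet
Math. Dokl. {\bf 10} (1969), 1402--1405.

\bibitem{Pr}{\bf T. Przymusi\'nski}, {\it A note on dimension theory
of metric spaces}, Fund. Math. {\bf 85} (1974), 277--284.

\bibitem{Ro}{\bf P. Roy}, {\it Failure of equivalence of dimension
concepts for metric spaces}, Bull. Amer. Math. Soc. {\bf 68} (1962),
609--613.

\bibitem{RS}{\bf M. Rubin and S. Shelah}, {\it Combinatorial problems
on trees: partitions, $\Delta$-systems and large free subtrees}, Ann.
Pure Appl. Logic {\bf 33} (1987), 43--81.

\bibitem{To}{\bf G.H. Toulmin}, {\it Shuffling ordinals and
transfinite dimension}, Proc. London Math. Soc. {\bf 4} (1954),
177--195.

\end{thebibliography}
\end{document}
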